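\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\dist}{dist}

\title{The Local Limit Theorem for Young Systems\\ by Switching Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sz\'asz and Varj\'u proved a local central limit theorem for Young systems
which treats the lattice, non-lattice and mixed cases at once. We give a short
proof of it that uses no twisted transfer operators. Orbits are generated by
independent words. Switching between two words of equal duration, at widely
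spaced places, bounds the rescaled characteristic function of the Birkhoff sum
by an integrable function around every frequency. An averaging argument, valid
for every mixing map, then shows that only the trivial frequencies contribute.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

The central limit theorem (CLT) locates a Birkhoff sum of length $n$ only to
within a distance of order $\sqrt n$. To study the returns of the periodic
Lorentz process to a given cell, one wants the probability that such a sum
falls in a set of fixed size. This is what a local limit theorem (LLT)
provides. Sz\'asz and Varj\'u \cite{SzV} proved an LLT for all systems
satisfying Young's axioms \cite{Young}, among them the planar dispersing
billiards with finite horizon. Their proof is spectral. Our aim is to obtain
the same theorem from Young's mixing and central limit theorems by elementary
probability.

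\subsection{Statement of the theorem}

Let $(X,T,\nu)$ be a Young system (see subsection \ref{sub:young}). For
$f:X\to\R^d$ put
\[
 a=\int f\,d\nu,\qquad S_n=\sum_{j=0}^{n-1}f\circ T^j .
\]
The \emph{support} of $f$ is the smallest coset $V+r$ of a closed subgroup
$V\subset\R^d$ that contains almost all values of $f$. Two functions are
\emph{cohomologous} if they differ by $h\circ T-h$ with $h$ measurable. As in
\cite[\S3.2]{SzV}, $f$ is \emph{minimal} if its support is contained in the
support of every function cohomologous to it. A minimal $f$ is
\emph{nondegenerate} if $V$ spans $\R^d$. In that case $l$ denotes the Haar
measure of $V$, normalised so that large balls have asymptotically their
Euclidean volume.

\begin{theo}[{\cite[Theorems 1.1 and 4.1]{SzV}}]\label{thm:main}
Assume that
\begin{enumerate}
\item $(X,T,\nu)$ is a Young system;
\item $f$ is minimal and nondegenerate;
\item $f$ is bounded and (piecewise) H\"older continuous.
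\end{enumerate}
Then $(S_n-na)/\sqrt n$ has a nondegenerate centred normal limit law, with
density $\varphi$ say. If $k_n\in V+nr$ and $(k_n-na)/\sqrt n\to k$, then the
law $\upsilon_n$ of $S_n-k_n$ satisfies
\[
 n^{d/2}\int g\,d\upsilon_n\longrightarrow\varphi(k)\int g\,dl
\]
for every continuous $g$ with compact support.
\end{theo}

\begin{remark}
Minimality is assumed on $X$, not on the tower, and the return times of the
tower may have a common divisor. The introduction of \cite{SzV} words
minimality in a formally weaker way; the Appendix shows that this wording is
also sufficient.
\end{remark}

\subsection{Some history}

The spectral method goes back to Nagaev \cite{Nag}. It was applied to Anosov
maps by Guivarc'h and Hardy \cite{GH} and to Gibbs--Markov maps by Aaronson and
Denker \cite{AD}. In \cite{SzV} it takes the following form. One replaces $f$
by a cohomologous function on the quotient tower, proves a Doeblin--Fortet
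inequality for the twisted transfer operators, and deduces their
quasicompactness. One then determines the eigenvalues of modulus one and
expands the leading eigenvalue near the origin. Gou\"ezel \cite{Gou} reached
polynomial tails by operator renewal theory; for further extensions see
\cite{DN,FP,MPT}. All proofs for Young systems that we know of rest on twisted
transfer operators. None of the steps just listed occurs below.

The tools that replace them have their own history. Lemma \ref{lem:words}, on
independent words, is due to Zweim\"uller \cite{Zw} and, with tail estimates,
to Korepanov \cite{Kor}; we include a proof, by the coupling method of
\cite{KKM}. Conditioning on all but a part of the randomness is a classical
route to LLTs \cite{DT,McD}. Keeping only the linear part of Hoeffding's
expansion \cite{Hoe}, as in Lemma \ref{lem:coins}, was used for the LLT for
triangle counts by Berkowitz \cite{Ber}, following Gilmer and Kopparty
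\cite{GK}. Our homoclinic sums play the role of the structure constants of
\cite{DS,DH}. Lemma \ref{lem:min} is a van der Corput argument, in the spirit
of Rudolph's theorem that mixing lifts to weakly mixing isometric extensions
\cite{Rud}. The final smoothing step is Breiman's \cite{Bre}. What we believe
to be new is the estimate of subsection \ref{sub:bound} and the resulting
proof of the theorem.

\subsection{Probabilistic ideas: why do a few coins suffice?}

Let $\chi_n(t)=\int e^{\ii t\cdot S_n}\,d\nu$. The CLT gives the limit of
$\chi_n(s/\sqrt n)$ after centring. By Fourier inversion, the LLT follows if
this limit may be integrated over $s$, and if the other frequencies contribute
nothing.

If $S_n$ contained $M$ independent coins, each adding $0$ or $v$, we would have
$|\chi_n(t)|\le\exp(-cM\sin^2(t\cdot v/2))$. In a Young system a coin is the
choice between two orbit segments of equal duration. Such coins interact, so
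we toss one only at every $L$-th opportunity. This leaves about $n/L$ coins,
with interactions of size $e^{-cL}$. The interactions are orthogonal, so their
total size in $L^2$ is at most of order $\sqrt n\,e^{-cL}$. For
$|t|=s/\sqrt n$ we get
\[
 |\chi_n(t)|\lesssim e^{-cs^2/L}+s\,e^{-cL},
\]
and the choice $L\approx s$ gives $e^{-c's}$. This bound is not Gaussian, but
it is integrable, and dominated convergence asks for no more.

Section 2 recalls the facts about Young systems that we use and proves two
probabilistic lemmas. Section 3 contains the two properties of $\chi_n$: it
vanishes in the limit at nontrivial frequencies, and it obeys the above bound
around every frequency. Section 4 deduces the theorem. Throughout, $C$ and $c$
are positive constants that may change from line to line.

\section{Prerequisites}

\subsection{Young systems}\label{sub:young}

A Young system is one that satisfies the axioms of \cite{Young}, listed as
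(P1)--(P8) in \cite[\S2.1]{SzV}. It comes with a set $\Lambda\subset X$ having
a hyperbolic product structure, and with countably many disjoint $s$-subsets
$\Lambda_i$, $i\in I$. These fill $\Lambda$ up to a null set, and $T^{R_i}$
maps $\Lambda_i$ onto a $u$-subset of $\Lambda$. The tower $\Delta$ consists of
the pairs $(x,h)$ with $x\in\Lambda_i$ and $0\le h<R_i$. The tower map $F$
raises $h$ by one, except that it sends $(x,R_i-1)$ to $(T^{R_i}x,0)$. The
projection $\Pi(x,h)=T^hx$ satisfies $\Pi F=T\Pi$.

The \emph{code} of $x\in\Lambda$ is the sequence in $I^\N$ recording the sets
$\Lambda_i$ in which $x$ and its successive returns lie. Let $m$ be the law of
the code under Young's normalised reference measure on $\Lambda$ modulo stable
disks. Write $[i]$ for the set of codes beginning with $i$, and discard the
indices with $m[i]=0$. A \emph{word} is a nonempty finite sequence
$w=i_1\dots i_j$. It has length $|w|=j$ and \emph{duration}
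$R(w)=R_{i_1}+\dots+R_{i_j}$. We write $w_*$ for the action on measures of the
map that prefixes $w$ to a code.

We use only the following facts from \cite{Young}. In them
$\alpha,\beta\in(0,1)$ are constants, and two codes are at distance $\beta^j$
if their longest common prefix has length $j$.

\begin{itemize}
\item[(Y1)] \emph{Distortion and tails.} We have $m=\sum_i i_*(p_i\,m)$, where
the functions $p_i$ are positive and the $\log p_i$ have a common Lipschitz
constant $C_0$. Also $\sum_i m[i]e^{\varepsilon R_i}<\infty$ for some
$\varepsilon>0$. (The $p_i$ are the inverse Jacobians of the return map; see
\cite[Lemma 1]{Young} and (P7).)
\item[(Y2)] \emph{Contraction.} If the codes of $x,x'\in\Lambda$ begin with the
same word $w$, then
$\dist(T^jx,T^jx')\le C(\alpha^j+\alpha^{R(w)-j})$ for $0\le j<R(w)$. (Apply
(P3)--(P5), passing through the point $\gamma^u(x)\cap\gamma^s(x')$.)
\item[(Y3)] \emph{The invariant measure.} We have $\nu=\Pi_*\tilde\nu$ for an
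$F$-invariant probability $\tilde\nu$. Under the restriction of $\tilde\nu$ to
the base, the law of the code is equivalent to $m$.
\item[(Y4)] \emph{Mixing and the CLT.} The system $(T,\nu)$ is mixing, and
$(S_n-na)/\sqrt n$ converges in law to a centred normal vector whose covariance
$\Sigma$ may be degenerate \cite[Theorems 2 and 3]{Young}.
\end{itemize}

Of the regularity of $f$ we need only that it is bounded, and H\"older on each
set $T^h\Lambda_i$, $0\le h<R_i$, with a uniform exponent and constant. This
covers the piecewise H\"older functions of \cite[\S3]{SzV}, since these sets
are not cut by the singularities. Young states the CLT for globally H\"older
functions; the Appendix derives it in the piecewise case.

An \emph{itinerary} is a sequence $y=(y_j)_{j\in\Z}$ of pairs $(i,h)$,
$0\le h<R_i$, in which $(i,h)$ is followed by $(i,h+1)$ if $h+1<R_i$, and by
some $(i',0)$ otherwise. The times at which $h=0$ are its \emph{return times}.
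Between two return times an itinerary spells a word $w$, which occupies $R(w)$
units of time. Let $\sigma$ be the shift on itineraries.

Every two-sided orbit of $F$ has an itinerary. Thus the natural extension of
$\tilde\nu$ induces a $\sigma$-invariant probability $\PP$ on itineraries,
which has full support by (Y1) and (Y3). If two orbits have the same itinerary
at the times $|j|<K$, apply (Y2) from their last return time before or at time
$1-K$. It shows that their values of $f\circ\Pi$ at time $0$ differ by at most
$C\theta^K$, for a fixed $\theta<1$. So $f\circ\Pi$ is a function $\Phi$ of the
itinerary, and $\Phi$ extends by continuity to all itineraries, with
\begin{equation}\label{eq:holder}
 |\Phi(y)-\Phi(y')|\le C\theta^K\quad\text{if } y_j=y'_j\text{ for }|j|<K
 \qquad(K\ge0).
\end{equation}
We may therefore regard $S_n$ as the random variable
$\sum_{j=0}^{n-1}\Phi(\sigma^jy)$ under $\PP$.

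\subsection{Independent words}

\begin{lemma}[\cite{Zw,Kor}]\label{lem:words}
There is a probability $P$ on words such that every word has positive
probability, $R$ has an exponential moment, and the concatenation of
independent words with law $P$ has law $m$.
\end{lemma}

\begin{proof}
Let $A=(C_0+1)/(1-\beta)$ and $\xi=e^{-A}/A$. Call a positive function on
$I^\N$ \emph{regular} if its logarithm is $A$-Lipschitz. Starting from
$q_\emptyset=1$, define recursively
\[
 \tilde q_{wi}(x)=p_i(x)\,q_w(ix),\qquad
 P(wi)=\xi\int\tilde q_{wi}\,dm,\qquad q_{wi}=\tilde q_{wi}-P(wi).
\]
If $q_w$ is regular, then $\log\tilde q_{wi}$ has Lipschitz constant
$C_0+\beta A=A-1$. In particular
$\tilde q_{wi}\ge e^{-A}\int\tilde q_{wi}\,dm=AP(wi)$. Subtracting $P(wi)$
therefore multiplies the Lipschitz constant of the logarithm by at most
$(1-1/A)^{-1}$. So all the $q_w$ are regular, and all the $P(w)$ are positive.

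By (Y1), $q_wm=\sum_i i_*(\tilde q_{wi}m)$. Induction on $j$ gives
\[
 m=\sum_{1\le|w|\le j}P(w)\,w_*m+\sum_{|w|=j}w_*(q_wm),
\]
where the last sum has mass $(1-\xi)^j$. Hence $P$ is a probability and
$m=\sum_wP(w)\,w_*m$. Iterating this identity proves the claim about
concatenation.

Finally, $\int\tilde q_{wi}\,dm=\int_{[i]}q_w\,dm\le e^Am[i]\int q_w\,dm$.
Choose $\varepsilon>0$ with $e^A\sum_im[i](e^{\varepsilon R_i}-1)\le\xi$. Then
\[
 \sum_ie^{\varepsilon R_i}\int q_{wi}\,dm\le(1-\xi)(1+\xi)\int q_w\,dm .
\]
Thus $\sum_{|w|=j}e^{\varepsilon R(w)}\int q_w\,dm\le(1-\xi^2)^j$. As $P(w)$ is
a constant multiple of $\int q_w\,dm$, the exponential moment is finite.
\end{proof}

Let $\bar R=\sum_wP(w)R(w)$. Take independent words $w_j$, $j\in\Z$, where
$w_0$ has law $P(w)R(w)/\bar R$ and the others have law $P$. Lay them end to
end on the time axis, with time $0$ uniformly distributed among the times
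occupied by $w_0$. \emph{The resulting itinerary has law $\PP$.} Indeed, this
is the tower with height $R$ over a Bernoulli shift, so its law $\PP'$ is
stationary and ergodic. Given that $w_0$ starts at time $0$, the code has law
$m$. By the ergodic theorem, $m$-almost every code therefore produces an
itinerary in which each finite block has its $\PP'$-frequency. By (Y3) the same
holds for $\PP$-almost every itinerary, and so $\PP=\PP'$.

\subsection{Almost linear functions of coins}

For a function $\Theta$ on $\{0,1\}^M$, let $D_j\Theta$ be its value with the
$j$-th coordinate set to $1$, minus its value with that coordinate set to $0$.

\begin{lemma}\label{lem:coins}
Let $\Theta$ be a real function of independent variables
$\zeta_1,\dots,\zeta_M\in\{0,1\}$, each with mean $p\in(0,1)$. Then
\[
 |\E e^{\ii\Theta}|\le
 \prod_{j}\Big(1-2p(1-p)\sin^2\frac{\E D_j\Theta}2\Big)
 +\Big(\sum_{j<j'}\E(D_jD_{j'}\Theta)^2\Big)^{1/2}.
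\]
\end{lemma}

\begin{proof}
Expand $\Theta=\sum_Jc_J\prod_{j\in J}(\zeta_j-p)$ over the subsets $J$ of
$\{1,\dots,M\}$. The terms are orthogonal, and $c_{\{j\}}=\E D_j\Theta$. Let
$Q$ be the sum of the terms with $|J|\ge2$. Then
\[
 \E Q^2=\sum_{|J|\ge2}c_J^2\,(p-p^2)^{|J|}
 \le\sum_{j<j'}\ \sum_{J\ni j,j'}c_J^2\,(p-p^2)^{|J|-2}
 =\sum_{j<j'}\E(D_jD_{j'}\Theta)^2 .
\]
Removing $Q$ changes $\E e^{\ii\Theta}$ by at most $\E|Q|$. What remains is a
sum of independent terms, and
$|\E e^{\ii u\zeta_j}|^2=1-4p(1-p)\sin^2(u/2)$.
\end{proof}

\section{Properties of the Fourier transform}

From now on the hypotheses of Theorem \ref{thm:main} are in force. Let
$V^\perp$ be the set of $t\in\R^d$ with $e^{\ii t\cdot v}=1$ for all $v\in V$.
It is discrete, because $V$ spans $\R^d$.

\subsection{Minimality}

The first lemma takes place on $X$ and uses only mixing.

\begin{lemma}\label{lem:min}
If $t_n\to t$ and $t\notin V^\perp$, then $\chi_n(t_n)\to0$.
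\end{lemma}

\begin{proof}
The operator $Uu=e^{\ii t\cdot f}\,u\circ T$ is unitary on $L^2(\nu)$, and
$\chi_j(t)=\langle U^j1,1\rangle$. It has no eigenfunction. Indeed, suppose
that $Uu=\lambda u$ with $u\ne0$. By ergodicity $|u|$ is constant, so we may
write $u=e^{\ii t\cdot h}$ with $h:X\to\R^d$ measurable. Then $f+h\circ T-h$
takes its values in the coset $\{v:e^{\ii t\cdot v}=\lambda\}$. By minimality
this coset contains $V+r$, which means that $t\in V^\perp$. So Wiener's lemma
gives
\begin{equation}\label{eq:wiener}
 \frac1K\sum_{j=0}^{K-1}|\chi_j(t)|^2\to0\qquad(K\to\infty).
\end{equation}

Fix $K$. Use the invariance of $\nu$, the Cauchy--Schwarz inequality, and the
identity $S_n\circ T^j=S_n+S_j\circ T^n-S_j$:
\[
 |\chi_n(t_n)|^2\le
 \int\Big|\frac1K\sum_{j<K}e^{\ii t_n\cdot S_n\circ T^j}\Big|^2d\nu
 =\frac1{K^2}\sum_{j,j'<K}\int
 e^{\ii t_n\cdot(S_j-S_{j'})\circ T^n}\,e^{-\ii t_n\cdot(S_j-S_{j'})}\,d\nu .
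\]
On the right $t_n$ may be replaced by $t$ at a cost $o(1)$, since $f$ is
bounded. By mixing, each integral then tends to $|\chi_{|j-j'|}(t)|^2$. Hence
$\limsup_n|\chi_n(t_n)|^2\le\frac2K\sum_{j<K}|\chi_j(t)|^2$, and
\eqref{eq:wiener} completes the proof.
\end{proof}

\subsection{Homoclinic sums}

If two itineraries $y,y'$ differ at only finitely many times, their
\emph{homoclinic sum} is
\[
 H(y,y')=\sum_{j\in\Z}\big(\Phi(\sigma^jy)-\Phi(\sigma^jy')\big).
\]
The series converges by \eqref{eq:holder}. The sum is shift invariant, and
$H(y,y')+H(y',y'')=H(y,y'')$. Let $G$ be the group of those $t\in\R^d$ for
which $e^{\ii t\cdot v}=1$ for every homoclinic sum $v$.

A homoclinic sum depends little on distant coordinates. Suppose that $y=y'$
and $z=z'$ outside a finite interval $J$, and that $y_j=z_j$ and $y'_j=z'_j$
whenever $\dist(j,J)<K$. Then
\begin{equation}\label{eq:local}
 |H(y,y')-H(z,z')|\le C|J|\,\theta^{K/4}.
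\end{equation}
To see this, let $\rho=\dist(j,J)$. Pairing the four values of $\Phi$ in the
two possible ways, \eqref{eq:holder} bounds the $j$-th term of the difference
both by $C\theta^\rho$ and by $C\theta^{K-\rho}$. It is therefore at most
$C\theta^{\rho/2+K/4}$, and we sum over $j$.

A \emph{switch} is a pair of distinct words $b,b'$ of equal duration. Its
\emph{effects} are the vectors $H(z',z)$, where $z'$ is obtained from an
itinerary $z$ by replacing one occurrence of $b$ with $b'$.

\begin{lemma}\label{lem:switch}
\begin{enumerate}
\item[(a)] If $v\ne0$ is a homoclinic sum and $B$ is a ball centred at $v$,
then there is a switch all of whose effects lie in $B$.
\item[(b)] The homoclinic sums span $\R^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $v=H(y',y)$, with $y=y'$ outside $J$. Choose a return time far to the
left of $J$ and another far to its right. Let $b$ and $b'$ be the words that
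$y$ and $y'$ spell between these times, and apply \eqref{eq:local}.

(b) Suppose that $e\ne0$ is orthogonal to all homoclinic sums. Let $E_n$ be the
event that $0$ and $n$ are both return times. By the ergodic theorem,
$\limsup_n\PP(E_n)>0$. For $y,y'\in E_n$, let $z$ be the itinerary equal to
$y'$ on $[0,n)$ and to $y$ elsewhere. By \eqref{eq:holder},
$S_n(y')-S_n(y)=H(z,y)+O(1)$. So there are numbers $c_n$ with
$|e\cdot S_n-c_n|\le C$ on $E_n$. On the other hand, Lemma \ref{lem:min} gives
$\chi_n(ue)\to0$ for all but countably many real $u$, and therefore
\[
 \E\,e^{-(e\cdot S_n-c_n)^2/2}
 \le\frac1{\sqrt{2\pi}}\int_\R|\chi_n(ue)|\,e^{-u^2/2}\,du\to0 .
\]
This is a contradiction.
\end{proof}

\begin{remark}
The group $G$ can be larger than $V^\perp$. For the baker's map let $f$ be the
first binary digit, and let the tower return only at times when $S_n$ is even.
Then $f$ is minimal with $V=\Z$, but all homoclinic sums are even. So
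minimality need not pass from $X$ to the tower (compare
\cite[Theorem 3.2]{SzV}). This is why Lemma \ref{lem:min} is proved on $X$.
\end{remark}

\subsection{An integrable bound}\label{sub:bound}

\begin{lemma}\label{lem:key}
Suppose that all effects of a switch $b,b'$ lie in a ball $B$. There are
$C,c>0$ such that, for all integers $n,L\ge1$ and all $t,\tau\in\R^d$ with
$t-\tau\in G$,
\[
 |\chi_n(t)|\le
 C\exp\Big(-c\,\frac nL\,\inf_{v\in B}\sin^2\frac{\tau\cdot v}2\Big)
 +C|\tau|\sqrt n\,e^{-cL}+C(1+|t|)e^{-cn}.
\]
\end{lemma}

\begin{proof}
Let $N=\lfloor n/(8\bar R)\rfloor$. Call an index $j$ \emph{free} if it is a
multiple of $L$ in $(N,2N]$ and $w_j\in\{b,b'\}$. The number $M$ of free
indices is binomial, with at least $N/L-1$ trials and success probability
$P(b)+P(b')>0$.

Let $\mathcal F$ be generated by the set of free indices, the words $w_j$ with
$j$ not free, and the position of time $0$ in $w_0$. Since $R(b)=R(b')$, the
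times occupied by every word are $\mathcal F$-measurable. So is the itinerary
$y^0$ obtained from $y$ by putting $b$ at all free indices. Given $\mathcal F$,
the indicators $\zeta_j$ of the events $w_j=b'$, for $j$ free, are independent
with mean $p=P(b')/(P(b)+P(b'))$.

The event $R(w_0)+\dots+R(w_{2N})\le n/2$ belongs to $\mathcal F$. By
Chernoff's bound it fails with probability at most $Ce^{-cn}$. When it holds,
$y$ and $y^0$ differ only at times in $[N,n/2]$, and \eqref{eq:holder} gives
\[
 S_n(y)=S_n(y^0)+H(y,y^0)+O(e^{-cn}).
\]
Put $\Theta=\tau\cdot H(y,y^0)$. As $t-\tau\in G$, we have
$e^{\ii t\cdot H(y,y^0)}=e^{\ii\Theta}$. Consequently
\begin{equation}\label{eq:cond}
 |\chi_n(t)|\le\E\,\big|\E(e^{\ii\Theta}\mid\mathcal F)\big|+C(1+|t|)e^{-cn}.
\end{equation}

We apply Lemma \ref{lem:coins} conditionally on $\mathcal F$. Each difference
$D_j\Theta$ is the scalar product of $\tau$ with an effect of the switch. Since
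$B$ is convex, $\E(D_j\Theta\mid\mathcal F)=\tau\cdot v_j$ with $v_j\in B$.
For free indices $j<j'$, the words $w_j$ and $w_{j'}$ are at least $j'-j\ge L$
units of time apart. So \eqref{eq:local} gives
$|D_jD_{j'}\Theta|\le C|\tau|\theta^{(j'-j)/4}$, and the squares of these
second differences add up to at most $C|\tau|^2n\,\theta^{L/2}$. With
$\kappa=2p(1-p)\inf_{v\in B}\sin^2(\tau\cdot v/2)$, we obtain
\[
 \big|\E(e^{\ii\Theta}\mid\mathcal F)\big|
 \le(1-\kappa)^M+C|\tau|\sqrt n\,\theta^{L/4}.
\]
Since $M$ is binomial, $\E(1-\kappa)^M\le Ce^{-c\kappa n/L}$. Substituting in
\eqref{eq:cond} proves the lemma.
\end{proof}

\begin{theo}\label{thm:dom}
For every $t_0\in\R^d$ there are $C,c,\delta>0$ such that
\[
 |\chi_n(t_0+\tau)|\le Ce^{-c\sqrt n\,|\tau|}
 \qquad(n\ge1,\ |\tau|\le\delta).
\]
If $t_0\notin G$, the right side may be replaced by $Ce^{-c\sqrt n}$.
\end{theo}

\begin{proof}
Suppose first that $t_0\notin G$. Choose a homoclinic sum $v$ with
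$\sin(t_0\cdot v/2)\ne0$. Choose a ball $B$ centred at $v$ so small that
$|\sin(t\cdot v'/2)|\ge c$ for all $v'\in B$ and all $t$ near $t_0$. Take the
switch from Lemma \ref{lem:switch}(a). Lemma \ref{lem:key}, with $\tau=t$ and
$L=\lceil\sqrt n\rceil$, gives $|\chi_n(t)|\le Ce^{-c\sqrt n}$ for these $t$.

Now let $t_0\in G$. For a unit vector $e$, Lemma \ref{lem:switch} provides a
homoclinic sum $v$ with $e\cdot v\ne0$, and a switch whose effects lie in the
ball $B$ of radius $|e\cdot v|/2$ about $v$. If $\tau$ is small and its
direction is close to $e$, then $|\sin(\tau\cdot v'/2)|\ge c|\tau|$ for all
$v'\in B$. The unit sphere is compact, so finitely many switches serve for all
small $\tau$. Put $s=\sqrt n\,|\tau|$; we may assume that $1\le s\le n$. Lemma
\ref{lem:key}, with $t=t_0+\tau$ and $L=\lceil s\rceil$, gives
\[
 |\chi_n(t_0+\tau)|\le Ce^{-cs^2/L}+Cs\,e^{-cL}+Ce^{-cn}\le C'e^{-c's}.
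 \qedhere
\]
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

After a linear change of coordinates, $V=\R^{d_1}\times\Z^{d_2}$ with
$d_1+d_2=d$, and $l$ is the product of Lebesgue measure and counting measure.
The set $D=\R^{d_1}\times[-\pi,\pi]^{d_2}$ meets $V^\perp$ only at $0$.

By (Y4) and the hypothesis on $k_n$, for each $s\in\R^d$,
\begin{equation}\label{eq:clt}
 e^{-\ii s\cdot k_n/\sqrt n}\,\chi_n(s/\sqrt n)\to
 e^{-\ii s\cdot k}\,e^{-s\cdot\Sigma s/2}.
\end{equation}
Theorem \ref{thm:dom} at $t_0=0$ shows that the modulus of the limit is at most
$Ce^{-c|s|}$. Hence $\Sigma$ is nondegenerate. Let $\varphi$ be the
corresponding normal density.

Let $g$ be a continuous integrable function on $V$ whose transform
$\hat g(t)=\int g(v)e^{-\ii t\cdot v}\,dl(v)$, $t\in D$, has compact support.
Since $S_n-k_n\in V$, Fourier inversion gives
\[
 n^{d/2}\int g\,d\upsilon_n
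 =\frac{n^{d/2}}{(2\pi)^d}\int_D\hat g(t)\,e^{-\ii t\cdot k_n}\chi_n(t)\,dt .
\]
Consider first the part of the integral over a small ball about $0$, and
substitute $t=s/\sqrt n$. By \eqref{eq:clt}, Theorem \ref{thm:dom} and
dominated convergence, its contribution tends to
\[
 \frac{\hat g(0)}{(2\pi)^d}\int_{\R^d}e^{-\ii s\cdot k}e^{-s\cdot\Sigma s/2}\,ds
 =\varphi(k)\int g\,dl .
\]
Next let $t_0\in D\setminus\{0\}$, and let $\delta$ be as in Theorem
\ref{thm:dom}. That theorem, Lemma \ref{lem:min} and dominated convergence give
\[
 n^{d/2}\int_{|t-t_0|<\delta}|\chi_n(t)|\,dt
 =\int_{|s|<\delta\sqrt n}|\chi_n(t_0+s/\sqrt n)|\,ds\to0 .
\]
Finitely many such balls cover the rest of the support of $\hat g$. This proves
the required limit for $g$.

It remains to pass to test functions with compact support. The function
\[
 g_0(v)=\prod_{j=1}^d\frac{\sin^2v_j+\sin^2\pi v_j}{v_j^2}
\]
is continuous and strictly positive. Each factor is a sum of two Fej\'er
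kernels, so the preceding argument applies to $g(v)=g_0(v)e^{\ii u\cdot v}$ for
every $u\in\R^d$. By L\'evy's continuity theorem, the finite measures
$n^{d/2}g_0\upsilon_n$ converge weakly to $\varphi(k)g_0\,l$. Given any
continuous $g$ with compact support, we integrate the bounded continuous
function $g/g_0$ against them. Theorem \ref{thm:main} follows.\qed

\section*{Appendix: Two complements on the hypotheses}

Neither complement is needed if $f$ is globally H\"older and minimal in the
sense of subsection 1.2.

\medskip\noindent
\textbf{The CLT for piecewise H\"older functions.}
This is Gordin's standard argument \cite{Gor,HH}. Assume $a=0$. First let all
the words $w_j$ have law $P$, with $w_0$ starting at time $0$. Let $Z_j$ be the
sum of the values of $\Phi$ at the times occupied by $w_j$. The sequence $Z_j$
is stationary and square integrable, with mean $\bar Ra=0$. By
\eqref{eq:holder}, changing the words $w_j$ with $|j|>K$ changes $Z_0$ by at
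most $C\theta^K$. So, with $\mathcal F_j$ generated by the words of index at
most $j$, the series
\[
 \psi_j=\sum_{j'\ge j}\E(Z_{j'}\mid\mathcal F_{j-1})
 -\sum_{j'<j}\big(Z_{j'}-\E(Z_{j'}\mid\mathcal F_{j-1})\big)
\]
converges in $L^2$. The variables $Y_j=Z_j+\psi_{j+1}-\psi_j$ are stationary,
ergodic, square integrable martingale differences.

Let $N_n$ be the index of the word occupying time $n$. Almost surely
$N_n/n\to1/\bar R$ and $\max_{0\le j\le n}(|\psi_j|+R(w_j))=o(\sqrt n)$. Hence
$S_n=\sum_{0\le j<N_n}Y_j+o(\sqrt n)$. By Doob's inequality, replacing $N_n$ by
$n/\bar R$ costs $o(\sqrt n)$ in probability. The martingale CLT now applies.
Finally, passing to $\PP$ only changes $w_0$ and the origin of time. By
\eqref{eq:holder}, this changes $S_n$ by at most a finite random variable that
does not depend on $n$.

\medskip\noindent
\textbf{The weaker wording of minimality.}
Assume only that no function cohomologous to $f$ has support strictly contained
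in $V+r$. We use the coordinates of section \ref{sec:proof}. Call $t$
\emph{good} if the group $K_t=\{e^{\ii t\cdot v}:v\in V\}$ is finite or is the
whole circle.

Lemma \ref{lem:min} remains true for good $t\notin V^\perp$. Indeed, let
$Uu=\lambda u$ with $|u|=1$. If $K_t$ has finite order $q$, then $u^q$ is an
eigenfunction of $T$, and so is constant by mixing. In either case, after
multiplying $u$ by a constant, we can write $u=e^{\ii t\cdot h}$ with
$h:X\to V$ measurable. Then $f+h\circ T-h$ takes its values in
$\{v\in V+r:e^{\ii t\cdot v}=\lambda\}$, a strictly smaller coset. This is a
contradiction.

The lemma was used twice. The first use was in Lemma \ref{lem:switch}(b). If
the vector $e$ there has a nonzero component in $\R^{d_1}$, then all its
multiples are good and nothing changes. Otherwise, since the homoclinic sums
lie in $V$, we can choose $e$ to be a primitive vector of
$\{0\}\times\Z^{d_2}$. For every $q$, the integer $e\cdot(S_n-nr)$ then takes
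any given value with probability at most
$q^{-1}\sum_{j=0}^{q-1}|\chi_n(2\pi je/q)|$, which tends to $1/q$. This gives
the same contradiction.

The second use was in section \ref{sec:proof}. By the last assertion of Theorem
\ref{thm:dom}, the lemma is needed there only for $t_0\in G$. Such a point is
good if it has a nonzero component in $\R^{d_1}$. The remaining points of $G$
form a subgroup of $\{0\}\times\R^{d_2}$, which is discrete by Lemma
\ref{lem:switch}(b) and contains the lattice $V^\perp$. They have finite order
modulo $V^\perp$, so they are good as well.

\end{document}
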